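# Incommensurate stripe phases from spin-exchange-induced spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a miscible mixture of two spin-1/2 condensates in which Raman beams act on one species and spin exchange passes the spin-orbit (SO) coupling to the other. We analyze the minimizers of the full Gross-Pitaevskii energy, with no ansatz and at any population ratio, when the Raman and exchange energies are small compared with the other interaction energies. We prove that the ratio of the rates at which the two spins wind is a continuous function of the couplings and takes every value in an interval. The mixture therefore has infinitely many stripe phases, and at irrational ratios no periodic state is a ground state. We obtain the sharp threshold for locking the two stripes, which scales as the fourth power of the Raman coupling, and the recoil transferred to the undressed species. For small recoil energy we also find the largest population that can receive the full recoil.

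*Introduction* — Raman-induced SO coupling [1] gives a spin-1/2 condensate a stripe (ST), a plane-wave (PW) and a zero-momentum (ZM) phase [2,3], but it heats many atomic species [4]. Chen, Zhu, Zhang and Pu [5] showed that a dressed species $A$ can pass its SO coupling to an undressed species $B$ through spin exchange. Their analytical phase diagram neglects the action of $B$ on $A$ and uses a two-wave ansatz. They treated the mutual action numerically for two population ratios. Each stripe phase they identify is described by a single stripe wave number. The later Bose-Fermi extension [6] keeps the ansatz, and the systematic weak-coupling expansion of Ref. [7] concerns one species.

Competing periods are a classical subject in solids [8,9]. In cold atoms, locking transitions and aperiodic order have been predicted for Raman-coupled wires [10], SO-coupled lattice bosons [11] and mixtures in periodic potentials [12]. In those systems a competing period is imposed from outside. In the mixture of Ref. [5] the rotating-frame energy is translation invariant, and both stripe periods form spontaneously.

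In this work we show that these two periods need not agree. Their ratio $r$ is well defined and continuous (Theorem 1). For every miscible mixture, the common-period stripe unlocks below an explicit exchange strength (Theorem 2). At small recoil, $r$ takes every value in $[0,1]$, and we find the sharp condition for complete transfer of the recoil (Theorem 3). All results include the action of $B$ on $A$.

We adapt the variational methods of Aubry, Mather, Fathi and Bangert [9,13–15]. Their crossing argument needs two degrees of freedom, whereas the mixture has six. Lemma 3 closes this gap.

*Model* — We use the functional of Ref. [5] at zero detuning, with $\hbar=1$, $k=k_L>0$ and $\Omega=\Omega_A$. In the rotating frame, after reversing the sign of $\psi_{A\downarrow}$, it is $E=\int(T+V_0+P)\,dx$ with

$$
\begin{aligned}
T&=\sum_{i=A,B}\frac{|D\Psi_i|^2}{2m_i},\qquad D=\partial_x-ik\sigma_z,\\
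V_0&=\tfrac12\sum_i\left(g_i^+\rho_i^2+g_i^-Z_i^2\right)+\gamma\rho_A\rho_B,\\
P&=-\tfrac{\Omega}{2}\,\mathrm{Re}\,S_A-\tfrac{\beta}{2}\,\mathrm{Re}\,(S_A^*S_B).
\end{aligned}\tag{1}
$$

Here $\rho_i$ is the density, $Z_i=\rho_{i\uparrow}-\rho_{i\downarrow}$, $g_i^\pm=(g^i\pm g^i_{\uparrow\downarrow})/2$, and $S_i=2\psi_{i\uparrow}\psi_{i\downarrow}^*=|S_i|e^{i\chi_i}$ is the transverse spin. We assume only miscibility, $g_i^\pm>0$ and $\gamma^2<g_A^+g_B^+$, which the parameters of Ref. [5] satisfy.

The masses, these couplings and the mean densities $n_A,n_B>0$ are arbitrary but fixed. We write $E_i=k^2/2m_i$ and $K_i=n_i/4m_i$. Positive constants $c,C$ are independent of $\Omega$ and $\beta$, and in Lemmas 1–3 also of $k$.

Let $e(n)$ be the ground-state energy per length in an infinitely long hard-wall box. A *low-energy sequence* consists of hard-wall states with $L\to\infty$, $N_i/L\to n_i$ and $E/L\to e(n)$. The exact minimizers form one such sequence. The spin winding is

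$$
W_i=\int_0^L\frac{\mathrm{Im}(S_i^*S_i')}{\max(|S_i|,n_i/2)^2}\,dx. \tag{2}
$$

The integrand equals $\chi_i'$ wherever $|S_i|\ge n_i/2$. We write $w=(w_A,w_B)$ for any limit point of $W/L$ along a low-energy sequence.

A two-wave stripe with wave number $\kappa_i$ has $w_i=2\kappa_i$, while the PW and ZM states have $w_i=0$. Thus the phases ST/ST$_{1,2}$ of Ref. [5] have $w_A/w_B=1$, and ZM/ST has $w_A/w_B=0$.

In the laboratory frame the mean phase gradients of the two spin components differ by $\Delta_i=2k-w_i$. Hence $\Delta_B$ measures the induced SO coupling. It vanishes without spin exchange and equals $2k$ when the full recoil is transferred.

*Case of arbitrary $k_L$* — We first show that the winding ratio is an order parameter. A state is called periodic if some translation changes each $\Psi_i$ only by a constant phase.

**Theorem 1.** *There is $\varepsilon>0$, independent of $k$, such that the following holds for $0\le\Omega,\beta\le\varepsilon$ and $\beta n_A\le E_B$.*

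*(a) $W_A/W_B$ has the same limit $r(\Omega,\beta)$ along every low-energy sequence.*

*(b) The function $r$ is continuous, and $r(0,\beta)=1$.*

*(c) If $r$ is irrational, no periodic state with mean densities $n$ has energy density $e(n)$. If $r=p/q$ in lowest terms, the spin of $B$ turns at least $q$ times per period in any such state.*

We begin by removing the particle-number constraints. Juxtaposing boxes shows that $e$ is convex and that $E\ge Le(N/L)$ for every hard-wall state. On bounded sets, $e$ differs by $O(\varepsilon)$ from the value of $V_0$ at uniform densities and $Z_i=0$. Subtracting a supporting plane of $e$ at $n$ from the energy density therefore gives

$$
\mathcal L=T+V+P-e_0 . \tag{3}
$$

Here $V\ge0$ is $V_0$ with $\rho_i$ replaced by $\rho_i-\bar n_i$, and $\bar n=n+O(\sqrt\varepsilon)$. The constant $e_0=O(\varepsilon)$ is the infimum of the mean of $T+V+P$ over hard-wall states.

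Thus $\int\mathcal L\ge0$ for hard-wall states, and $\int\mathcal L=o(L)$ along low-energy sequences. Lemmas 1–4 use only these two properties and $\Omega,\beta\le\varepsilon$. They hold equally for any prescribed $\bar n$ near $n$, with $e_0$ defined as that infimum.

Let $\mathcal U(q)$ be the infimum of $\int\mathcal L$ over paths of any length from $0$ to $q\in\mathbb C^4$. It is locally Lipschitz and invariant under the phase of each species. It is also bounded on bounded sets, uniformly in $k$, as one sees by joining $q$ to $0$ linearly in the laboratory frame. The *defect*

$$
\int_{x_1}^{x_2}\mathcal L\,dx-\mathcal U(\Psi(x_2))+\mathcal U(\Psi(x_1))
$$

of any path is nonnegative and additive over intervals. A *bulk state* is a path on $\mathbb R$ with zero defect on every interval. With $\langle\cdot\rangle$ denoting averages over long intervals, two facts follow at once.

* **(F1)** A piece of a bulk state minimizes $\int\mathcal L$ among paths of any length with the same ends, up to the phase of each species. In particular it solves the Gross-Pitaevskii (GP) equation.
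* **(F2)** $\langle\mathcal L\rangle\ge0$ on bounded paths, with equality on bounded bulk states.

**Lemma 1.** *Every bulk state satisfies $T+V\le C\varepsilon^{1/4}$ everywhere.*

*Proof.* The GP equation gives $y''\ge cy^2-C$ for $y=\sum_i\rho_i/m_i$. Such a function cannot exceed $\sqrt{C/c}$, or it would blow up at finite $x$. Hence $\Psi$, $D^2\Psi$ and $D\Psi$ are bounded, and $T+V$ is uniformly Lipschitz.

Since $\mathcal U$ is bounded, the integral of $T+V$ over an interval of length $R$ is at most $C+C\varepsilon R$. Any $x_0$ therefore lies between points $x_\pm$, at distances between $1$ and $1+\varepsilon^{-1/2}$ from it, where $V\le C\sqrt\varepsilon$.

Join $\Psi(x_-)$ to $\Psi(x_+)$ in the laboratory frame as follows. Move the moduli to the minimum of $V$ over unit length. Turn each phase by at most $\pi$ over length $\varepsilon^{-1/2}$. Then move the moduli to their final values. This costs at most $C\sqrt\varepsilon$, so (F1) gives $\int_{x_-}^{x_+}(T+V)\le C\sqrt\varepsilon$. The Lipschitz bound completes the proof. ∎

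The next lemma is Mather's graph property, proved as in Ref. [14].

**Lemma 2.** *In a bulk state the current of each species vanishes. Any two bulk states obey $|D\Psi(0)-D\tilde\Psi(0)|\le C|\Psi(0)-\tilde\Psi(0)|$.*

*Proof.* Put $q=\Psi(0)$ and $\Pi=(D\Psi_i(0)/m_i)_i$, and use the real scalar product. For bounded $z$, add $(1-|x|)e^{ikx\sigma_z}z$ to $\Psi$ on $[-1,1]$. By the GP equation, the action changes by $\Pi\cdot z+O(|z|^2)$ on $[-1,0]$ and by $-\Pi\cdot z+O(|z|^2)$ on $[0,1]$. Both new defects are nonnegative, so

$$
|\mathcal U(q+z)-\mathcal U(q)-\Pi\cdot z|\le C|z|^2 . \tag{4}
$$

Phase invariance of $\mathcal U$ gives $\Pi_i\cdot(i\Psi_i)=0$, which is the vanishing of the current.

Let $d=|q-\tilde q|$. Evaluate $\mathcal U(\tilde q+z)-\mathcal U(\tilde q)$ for $|z|=d$ by using (4) for each of the two states. This yields $|(\Pi-\tilde\Pi)\cdot z|\le Cd^2$. If $d=0$, (4) gives $\Pi=\tilde\Pi$ directly. ∎

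Let $a=(|\psi_{i\sigma}|)\in\mathbb R^4$ and $M=\mathrm{diag}(m_A,m_A,m_B,m_B)$. At zero current,

$$
T=\tfrac12a'\cdot M^{-1}a'+\tfrac12\sum_iK_i(a)(\chi_i'-2k)^2,\qquad
K_i(a)=\frac{\rho_{i\uparrow}\rho_{i\downarrow}}{m_i\rho_i}. \tag{5}
$$

Every path $(a,\chi)$ with positive amplitudes lifts to a zero-current $\Psi$, so we can compare paths in these six variables.

Let $a_0$ be the minimum of $V$, and let $H>0$ be its Hessian there. With $p_i=\mathrm{Im}(\psi_{i\uparrow}^*D\psi_{i\uparrow})/m_i$, bulk states obey

$$
\begin{gathered}
\chi_i'=2k+p_i/K_i(a),\qquad p_i'=\partial P/\partial\chi_i,\\
(-M^{-1}\partial_x^2+H)(a-a_0)=\mathcal N,\\
\mathcal N=H(a-a_0)-\nabla_a(V+P)-\sum_i\frac{p_i^2\,\nabla K_i(a)}{2K_i(a)^2}.
\end{gathered}\tag{6}
$$

By Lemma 1, $|a-a_0|$, $|a'|$ and $|p|$ are at most $\eta=C\varepsilon^{1/8}$. We may also assume $\varepsilon\le\eta^2$.

**Lemma 3.** *If two bulk states have the same $\chi_A$ and $\chi_B$ modulo $2\pi$ at one point, their amplitudes and angles agree everywhere.*

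*Proof.* Take the point to be $x=0$, and let a hat denote the difference between the two states. Choose the species phases so that all four component phases agree at $0$. Lemma 2 then gives $|\hat p(0)|\le C|\hat a(0)|$.

Set $Y=\eta|\hat\chi|+|\hat p|$. From (6),

$$
|\hat\chi'|\le C(|\hat p|+\eta|\hat a|),\qquad |\hat p'|\le C\eta^2(|\hat\chi|+|\hat a|).
$$

Consequently $|Y'|\le C\eta(Y+|\hat a|)$. The form of $\mathcal N$ also gives $|\hat{\mathcal N}|\le C\eta(Y+|\hat a|)$.

The Green function of $-M^{-1}\partial_x^2+H$ is bounded by $Ce^{-\lambda|x|}$ for a fixed $\lambda>0$. Use the norm $\|u\|=\sup_xe^{-\lambda|x|/2}|u(x)|$. It is finite for $\hat a$, which is bounded, and for $Y$, which grows at most linearly. Convolution and integration give, respectively,

$$
\|\hat a\|\le C\eta(\|Y\|+\|\hat a\|),\qquad
\|Y\|\le C|\hat a(0)|+C\eta(\|Y\|+\|\hat a\|).
$$

For small $\eta$, the second inequality gives $\|Y\|\le C\|\hat a\|$. The first then forces $\hat a=0$, and hence $Y=0$. ∎

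We say that a bulk state has *winding vector* $w$ if $\chi(x)/x\to w$ as $x\to\pm\infty$.

**Lemma 4.** *Every limit point of $W/L$ along a low-energy sequence is an average of winding vectors of bulk states. In particular, bulk states exist.*

*Proof.* Translate the state of length $L$ by a uniformly random point of $[0,L]$. Since $\int(T+V)=O(L)$, the resulting laws are tight for locally uniform convergence. Any limit law is translation invariant.

The defect on a fixed interval is nonnegative and lower semicontinuous. Its mean tends to zero, because the total defect is $o(L)$. The limit law is therefore concentrated on bulk states.

The winding over a unit interval is continuous on $H^1$-bounded sets. It is also uniformly integrable: the integrand of (2) is at most $C|\Psi||\Psi'|$, whose $4/3$ power is at most $C(1+T+V)$. Hence $W/L$ tends to the mean of $\chi'$ in the limit law. By Birkhoff's theorem, almost every state has a winding vector, and these vectors average to that mean. ∎

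*Proof of Theorem 1.* Suppose two bulk states had linearly independent winding vectors $w$ and $\tilde w$. The map

$$
(x,y)\mapsto\chi(x)-\tilde\chi(y)=xw-y\tilde w+o(|x|+|y|)
$$

would have nonzero degree on large circles, and so would vanish somewhere. By Lemma 3 the two states would be translates of each other, giving $w=\tilde w$. This is a contradiction, so all winding vectors lie on one line through the origin.

Next, in a bulk state replace $\chi_B$ by $2kx+\text{const}$, choosing the constant so that the mean exchange energy is nonpositive. By (F2),

$$
K_B(w_B-2k)^2\le(1+C\eta)\,\beta n_An_B .
$$

For $\beta n_A\le E_B$ this gives $w_B\ge k/2$. Lemma 4 now proves (a).

At $\Omega=0$, replacing both angles by $2kx$ shows in the same way that $w_A=w_B=2k$. To prove continuity, let $(\Omega_j,\beta_j)\to(\Omega,\beta)$. Choose minimizers at $(\Omega_j,\beta_j)$ in boxes of length at least $j$, so long that $W_A/W_B$ and $E/L$ are within $1/j$ of their limits. Changing the couplings to $(\Omega,\beta)$ changes $P$ by $o(1)(1+V)$. These minimizers thus form a low-energy sequence for $(\Omega,\beta)$, and (a) gives (b).

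A periodic state as in (c), of period $X$, has $\langle\mathcal L\rangle=0$ and hence zero defect. It is therefore a bulk state, with winding vector in $(2\pi/X)\mathbb Z^2$. This proves (c). ∎

*Locking of a slow angle* — The explicit results below involve the soliton density of the classical commensurate-incommensurate problem [8]. With $\mathsf K,\mathsf E$ the complete elliptic integrals of parameter $\nu$, define

$$
G(\Lambda)=\frac{\pi^2}{4\,\mathsf K(\nu)\mathsf E(\nu)},\qquad \Lambda=\frac{\nu}{\mathsf E(\nu)^2},\qquad 0\le\nu<1, \tag{7}
$$

and set $G=0$ for $\Lambda\ge1$. This function is continuous, with $G(0)=1$.

Consider a sequence of parameters with $\Omega,\beta\to0$. Suppose that in suitable coordinates $(\theta,\zeta,b)$,

$$
\begin{gathered}
\mathcal L=c_0+\frac{dF}{dx}+(1+o(1))\frac K2(\theta'-\delta)^2-J\cos\theta+Q+o(s^2),\\
Q\asymp(\zeta'-v)^2+|b'|^2+\sum_j\omega_j^2b_j^2,\qquad s^2=\delta^2+J\to0 .
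\end{gathered}\tag{8}
$$

Here $\asymp$ means equality up to positive constant factors. The quantities $c_0$, $v$ and $\delta,J\ge0$ are constants in $x$, $K>0$ is fixed, and $s\ll\omega_j\le1$. The function $F$ is a bounded function of the configuration. The variable $\theta$ is an angle, and at given $\theta$ the variable $\zeta$ is defined modulo $2\pi$; it may also be absent.

We require (8) to hold uniformly on bulk states, and on paths where $b$, $b'$, $\theta'$ and $\zeta'-v$ are $o(1)$.

**Lemma 5.** *Let $16J/(\pi^2K\delta^2)\to\Lambda\in[0,\infty]$.*

*(i) If $\Lambda<\infty$, all bulk states have $\langle\theta'\rangle=\delta[G(\Lambda)+o(1)]$ and $\langle\zeta'\rangle=v+o(\delta)$.*

*(ii) If $\Lambda>1$, then far enough along the sequence $\theta$ never equals $\pi$ modulo $2\pi$ in any bulk state. In particular $\langle\theta'\rangle=0$ exactly.*

*Proof.* Put $\ell=K\theta'^2/2+J(1-\cos\theta)$. After redefining $c_0$, the $\theta$ terms of (8) become $(1+o(1))\ell-K\delta\theta'$.

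(i) For $h\ge0$,

$$
\ell+h\ge|\theta'|\sqrt{2K[h+J(1-\cos\theta)]},
$$

with equality on the pendulum orbit of energy $h$. Let $\mathcal I(h)$ be the average of this square root over $\theta$. A path with $\langle\theta'\rangle=u$ then satisfies

$$
\langle\ell-K\delta\theta'\rangle\ge\mathcal B(u)=\sup_{h\ge0}\,[\,|u|\mathcal I(h)-h\,]-K\delta u .
$$

The function $\mathcal I$ is strictly concave, with $\mathcal I(0)=4\sqrt{KJ}/\pi$ and $\mathcal I'(0)=\infty$. So the convex function $\mathcal B$ has a unique minimizer, and its minimum is attained by a pendulum orbit. The minimizer is $u=0$ if $\mathcal I(0)\ge K\delta$. Otherwise it is $u=1/\mathcal I'(h)$, where $\mathcal I(h)=K\delta$. With $\nu=2J/(h+2J)$,

$$
\mathcal I=\frac4\pi\sqrt{\frac{KJ}{\nu}}\,\mathsf E(\nu),\qquad
\frac1{\mathcal I'}=\frac{\pi}{\mathsf K(\nu)}\sqrt{\frac{J}{K\nu}} .
$$

Hence the minimizer is $\delta\,G(16J/\pi^2K\delta^2)$.

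Using this orbit with $Q=0$ in (F2) gives $c_0+\min\mathcal B\ge-o(s^2)$. On a bulk state $\langle\mathcal L\rangle=0$. This gives first $\langle\ell\rangle=O(s^2)$, and then

$$
\mathcal B(\langle\theta'\rangle)+\langle Q\rangle\le\min\mathcal B+o(s^2).
$$

Since $s\asymp\delta$ and $\mathcal B/\delta^2$ converges as a function of $u/\delta$, (i) follows.

(ii) Constants may now depend on $\Lambda$. The function

$$
\Phi(\theta)=K\delta\int_0^\theta\left[\tfrac\pi2|\sin(t/2)|-1\right]dt
$$

is $2\pi$-periodic. Since $\ell\ge2\sqrt{KJ}\,|\theta'\sin(\theta/2)|$ and $\Lambda>1$,

$$
(1+o(1))\ell-K\delta\theta'\ge c\,\ell+d\Phi/dx . \tag{9}
$$

The trial path $\theta=0$, $Q=0$ gives $c_0\ge-o(s^2)$. By (9) and (F2), it follows that $c_0=o(s^2)$ and that $\langle\ell+Q\rangle=o(s^2)$ on each half of a bulk state.

Fix a small $\tau>0$. Call a point *good* if

$$
\mathrm{dist}(\theta,2\pi\mathbb Z)^2+s^{-2}\sum_j\omega_j^2b_j^2\le\tau^2 .
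$$

At all other points $\ell+Q\ge c\tau^2s^2$, because $J\ge cs^2$. Good points therefore occur arbitrarily far out in both directions.

Suppose $\theta(0)=\pi$ modulo $2\pi$, and let $x_-<0<x_+$ be the nearest good points. Between them, $\ell+Q$ absorbs the $o(s^2)$ errors. Also $\int\ell\ge cs$, because $\theta$ travels from near $2\pi\mathbb Z$ to $\pi$. By (9), the action on $[x_-,x_+]$, minus the increment of $F$, is at least $(c-C\tau)s$.

Now join the same ends by another path, keeping $\zeta'=v$ except in step 3.

1. Reduce each $b_j$ linearly to zero over length $1/\omega_j$, at cost $o(s)$.
2. Move $\theta$ to the nearest multiple of $2\pi$ over length $1/s$, at cost $C\tau s+o(s)$.
3. Keep $\theta$ fixed over length $1/(\tau s)$ and shift $\zeta$ by at most $2\pi$, as the final configuration requires. This costs $C\tau s+o(s)$.
4. Perform steps 2 and 1 in reverse to reach the final configuration.

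The increment of $F$ is the same, and the rest of the action is at most $(C\tau+o(1))s$. For small $\tau$ this contradicts (F1). ∎

We shall also use, with $f=K_A/(K_A+K_B)$ and $K_r=fK_B$, the identity

$$
K_Ax^2+K_By^2=K_r(y-x)^2+(K_A+K_B)[fx+(1-f)y]^2 . \tag{10}
$$

*Case of $\Omega\ll E_A$* — Now fix $k$. This is the corner of the phase diagram that Ref. [5] assigns to a stripe with one common period. Define $u_A,u_B$ by

$$
\begin{pmatrix}1+\alpha_A&\alpha_{AB}\\ \alpha_{AB}&1+\alpha_B\end{pmatrix}
\begin{pmatrix}u_A\\u_B\end{pmatrix}=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\alpha_i=\frac{g_i^+n_i}{2E_i},\quad \alpha_{AB}=\frac\gamma2\sqrt{\frac{n_An_B}{E_AE_B}},
$$

and put

$$
\delta_0=k\Big(\frac{\Omega}{4E_A}\Big)^2(1-u_A+u_A^2+u_B^2),\qquad
\beta_c=\frac{\pi^2\delta_0^2}{32\,(m_An_B+m_Bn_A)} . \tag{11}
$$

The last factor in $\delta_0$ is at least $3/4$, so $\beta_c>0$ for every miscible mixture with $\Omega>0$.

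**Theorem 2.** *Let $\Omega,\beta\to0$ with $\Omega>0$ and $\beta/\beta_c\to\Lambda\in[0,\infty]$. If $\Lambda>1$, then eventually $r=1$ exactly. If $\Lambda<\infty$, then*

$$
1-r=\frac{\delta_0}{2k}\,[G(\Lambda)+o(1)],\qquad
\Delta_B=\frac{m_Bn_A\,\delta_0}{m_An_B+m_Bn_A}\,[1-G(\Lambda)+o(1)]. \tag{12}
$$

*Proof.* First consider the problem with $\beta=0$ and the same $\bar n$, with density $\mathcal L_0$. Its function $\mathcal U$ does not depend on $\chi_B$, so its bulk states have $p_B=0$. They also have $\chi_A'>0$, so $\chi_A$ advances by $2\pi$ over some length. Lemma 3, after a constant shift of $\chi_B$, shows that such a state is periodic in $(a,\chi_A)$.

Denote it by $q_*=(a_*,\chi_*)$, with $\chi_*(0)=0$, winding rate $w_*=2k-\delta$ and momenta $\Pi=(\Pi_a,p_A)$. One period has zero action, and by (F2) stretching it cannot lower the action. These two facts and conservation of $\Pi\cdot q_*'-\mathcal L_0$ give

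$$
\langle\Pi\cdot q_*'\rangle=0,\qquad \mathcal L_0=\Pi\cdot q_*'\ \text{ along }q_* . \tag{13}
$$

The first identity reads $\langle p_A\rangle=-\langle T\rangle/k$.

From (6), $p_A-\langle p_A\rangle=O(\Omega)$ and $|a-a_0|+|a'|\le C(\Omega+\sup p_A^2)$. Together with (13), this shows that $p_A$, $a-a_0$ and $a'$ are $O(\Omega)$. To first order, (6) then gives $Z_i=0$ and

$$
p_A=-\frac{\Omega n_A}{4k}\cos w_*x,\qquad
\rho_i-\bar n_i=\frac{\Omega u_i}{4}\sqrt{\frac{n_An_i}{E_AE_i}}\cos w_*x .
$$

The errors are $o(\Omega)$, since $\bar n\to n$. The densities follow from the linearized amplitude equations

$$
-\frac{\rho_i''}{4m_in_i}+g_i^+(\rho_i-\bar n_i)+\gamma(\rho_j-\bar n_j)=
\begin{cases}\frac\Omega2\cos w_*x,&i=A,\\ 0,&i=B,\end{cases}
$$

where $j\ne i$. Hence $\langle T\rangle=\Omega^2n_A(1+u_A^2+u_B^2)/32E_A+o(\Omega^2)$, and

$$
\delta=-\Big\langle\frac{p_A}{K_A(a)}\Big\rangle
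=\frac{\langle T\rangle}{kK_A}+\frac{\langle p_A(\rho_A-\bar n_A)\rangle}{K_An_A}+o(\Omega^2)
=\delta_0+o(\Omega^2).
$$

For $\gamma=0$ this agrees with Eq. (21) of Ref. [7].

Next we expand exactly about $q_*$. For a general path, define $t(x)$ by $\chi_A=\chi_*(t)$. Set $b=a-a_*(t)$ and $\varphi=w_*t=\chi_A+o(1)$. Expand $\mathcal L_0$ in $b$, $b'$ and $t'-1$ at fixed $t$, and let a dot denote $d/dt$.

By (13) and the equations of motion, the terms of order zero and one add up to

$$
\frac{dF}{dx}-(t'-1)\,\dot\Pi_a\cdot b,\qquad F=\int_0^t\Pi\cdot\dot q_*\,dt+\Pi_a\cdot b .
$$

By (13), $F$ is periodic in $t$. Both $\dot\Pi_a$ and $\dot a_*$ are $o(1)$. The Hessian of $\mathcal L_0$ in $(a,a',\chi_A')$ differs by $o(1)$ from $H\oplus M^{-1}\oplus K_A$. Restoring the exchange term, with $J=\beta n_An_B/2$, gives

$$
\begin{aligned}
\mathcal L=c_0+\frac{dF}{dx}&+\frac{1+o(1)}2\Big[K_A(\varphi'-w_*)^2+K_B(\chi_B'-2k)^2+b'\cdot M^{-1}b'+b\cdot Hb\Big]\\
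&-J\cos(\chi_B-\varphi)+o(J).
\end{aligned}
$$

By (10), this has the form (8) with

$$
\theta=\chi_B-\varphi,\qquad \zeta=f\varphi+(1-f)\chi_B,\qquad K=K_r,\qquad v=2k-f\delta .
$$

Moreover $16J/(\pi^2K_r\delta^2)=(1+o(1))\beta/\beta_c$. Since $w_B-w_A=\langle\theta'\rangle$ and $\chi_B=\zeta+f\theta$, Lemmas 4 and 5 prove the theorem. ∎

Fix any small $\Omega>0$ and raise $\beta$ from $0$ to $2\beta_c$. By Theorems 1 and 2, $r$ takes every value between $1-(1+o(1))\delta_0/2k$ and $1$. This gives stripe phases with arbitrarily long periods and uncountably many incommensurate ones.

The wedge $\beta<\beta_c$ is thin. Extrapolating (11) to $\Omega=E_A$, with the $N_A=25N_B$ parameters of Ref. [5], gives $\beta_cn_A\approx4\times10^{-4}E_A$. The beat length $2\pi/\delta_0\approx130/k$ then exceeds the box used there.

*Case of small $k_L$* — The new phases occupy a wide region when the recoil energies are small compared with the interaction energies $g_i^\pm n_i$.

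**Theorem 3.** *Let $k\to0$ and $\beta\to0$, with $\Omega/E_A$ tending to a finite limit.*

*(a) Suppose $\beta/k^2\to0$, and let $\Lambda=\lim4\Omega/(\pi^2E_A)$. Then $r\to G(\Lambda)$. If $\Lambda>1$, eventually $r=0$ exactly.*

*(b) Suppose $\beta/k^2\to\infty$, and let*

$$
\Lambda=\lim\frac{4\,\Omega\, n_A}{\pi^2(n_AE_A+n_BE_B)} .
$$

*Then eventually $w_A=w_B$, and $\Delta_B/2k\to1-G(\Lambda)$. If $\Lambda>1$, eventually $\Delta_B=2k$ exactly.*

*Proof.* (a) By Lemma 1 and (5), the form (8) holds with $F=0$ and

$$
\theta=\chi_A,\quad \zeta=\chi_B,\quad b=a-a_0,\quad K=K_A,\quad \delta=v=2k,\quad J=\Omega n_A/2 .
$$

The exchange term is $o(s^2)$. Lemmas 4 and 5 give the claim.

(b) First take $\theta=\chi_B-\chi_A$, $\zeta=f\chi_A+(1-f)\chi_B$ and $b=a-a_0$. By (10), the form (8) holds with $K=K_r$, $\delta=0$, $v=2k$ and $J=\beta n_An_B/2$. This time the Raman term is $o(s^2)$. Lemma 5(ii) shows that $\xi=\chi_B-\chi_A$ can be taken in $(-\pi,\pi)$ throughout every bulk state. Hence $w_A=w_B$.

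Now let $a_\beta=a_0+O(\beta)$ be the nondegenerate local minimum of $V-\frac\beta2|S_A||S_B|$. The rest of the exchange energy is $\frac\beta2|S_A||S_B|(1-\cos\xi)\asymp\beta\xi^2$.

Take $\theta=\chi_A+(1-f)\xi$ and $b=(a-a_\beta,\xi)$, with no variable $\zeta$. With $J=\Omega n_A/2$, the Raman term is $-J\cos\theta+o(J)+O(\Omega|\xi|)$. The last error is $o(Q)+o(s^2)$, because

$$
2\Omega|\xi|\le\sqrt{\Omega/\beta}\;(\beta\xi^2+\Omega).
$$

By (10), the form (8) holds with $K=K_A+K_B$ and $\delta=2k$. The mode $\xi$ has $\omega=\sqrt\beta\gg s$. Since $K_ik^2=n_iE_i/2$, Lemmas 4 and 5 give the claim. ∎

Take $k$ small and $\beta n_A/E_B$ small but positive. By Theorem 1 and part (a), $r$ takes every value in $[0,1]$ as $\Omega$ rises from $0$ to $3E_A$. In the limit, the intermediate phases fill the whole interval $0<\Omega<\pi^2E_A/4$.

Part (b) gives the cost of the transfer. In its regime, species $B$ receives the full recoil when

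$$
\frac{N_B}{N_A}<\frac{4\Omega/\pi^2-E_A}{E_B}, \tag{14}
$$

and it fails to do so when the inequality is reversed. A treatment that neglects the action of $B$ on $A$ cannot produce this bound.

*Conclusion and Outlook* — Spin-exchange-induced SO coupling produces infinitely many stripe phases, labeled by a continuous winding ratio. The phases ST/ST$_{1,2}$ and ZM/ST of Ref. [5] correspond to the values $1$ and $0$. Within the domain of Theorem 1, any path of couplings from one value to the other passes through ground states that have no period at all. Equations (11), (12) and (14) give the locking threshold, the transferred recoil and the condition for complete transfer at any population ratio.

The theorems also hold in two and three dimensions, with $W_i$ averaged over lines parallel to $x$ and periodicity understood along $x$. The transverse kinetic energy is nonnegative, so $e(n)$ is unchanged, and Lemma 4 applies to a randomly chosen line. At weak Raman coupling the leading density ripple of $B$ follows that of $A$ through $\gamma$, even after unlocking. The new phases should therefore be sought in the spin texture or in spin-resolved momentum distributions.

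Our results concern the mean-field functional with $\Omega$ and $\beta$ below a constant $\varepsilon$ that we have not evaluated. They do not cover the PW region. We expect rational values of $r$ to form the steps of a devil's staircase, but we have proved plateaus only at $r=0$ and $r=1$. Whether the irrational values occupy a set of couplings of positive area remains open.
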